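\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MK}{\mathrm{K}}

\begin{document}

\title[Diagonals and the density of their values]{Diagonals of rational functions and the density \\ of their values modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
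\subjclass[2020]{11B85, 11B50, 13F25, 19D45}

\begin{abstract}
The diagonal of a multivariate rational function is $p$-automatic modulo~$p^\alpha$, so for each $\alpha$ one can compute the residue classes it attains.
We study these classes as $\alpha \to \infty$.
We prove that a diagonal over $\Q$ which is not eventually periodic is dense in a ball of $\Z_p$, and so attains a positive limiting proportion of the classes, for all but finitely many primes $p$.
At an arbitrary prime this can fail only if some difference $a(n+m) - a(n)$ vanishes modulo each $p^\alpha$ outside a set of polylogarithmic size.
For algebraic series of degree less than $p$ we obtain a necessary and sufficient condition.
Exceptional primes do occur: the closure of the Catalan numbers in $\Z_2$ is countable, which answers a question of Rowland and Yassawi.
The main tool is a description, through Milnor K-theory, of the periodic states of the limiting automaton.
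\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

By theorems of Christol~\cite{Christol} and of Denef and Lipshitz~\cite{DL}, algebraic sequences of integers, and more generally diagonals of rational functions, become $p$-automatic when they are reduced modulo~$p^\alpha$.
Rowland and Yassawi~\cite{RY congruences} turned this into a method for deciding which residue classes such a sequence attains, and they found classes that are missed by the Catalan, Motzkin, and other sequences.
They later bounded the size of the automata~\cite{RY complexity}, and Shvets~\cite{Shvets} has since given a bound whose exponent is linear in $\alpha$.

Each automaton describes a single modulus.
For example, the Catalan numbers attain about $18.2\%$ of the classes modulo~$2^{14}$~\cite{Straub, RY complexity}, and it is left open in~\cite{RY complexity} whether this proportion has a positive limit.
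The corresponding limit has been studied for constant-recursive sequences~\cite{RY asymptotic} and determined for the Fibonacci numbers~\cite{BR}.
Berend and Harmse~\cite{BH} treated the central binomial coefficients modulo powers of an odd prime.
These results rest on closed formulas for the terms.
In this article, we address the question for all diagonals.

\begin{definition*}
A \emph{diagonal over $\Z_p$} is a sequence $a(n)_{n \geq 0}$, where $a(n)$ is the coefficient of $(x_1 \cdots x_d)^n$ in $P/Q$ for some $d \geq 1$ and $P, Q \in \Z_p[x_1, \dots, x_d]$ with $Q(0)$ a unit.
A \emph{diagonal over $\Q$} is defined in the same way with $P, Q \in \Z[x_1, \dots, x_d]$ and $Q(0) \neq 0$; it is a diagonal over $\Z_p$ whenever $p \nmid Q(0)$.
We write $X_p(a)$ for the closure of $\{a(n) : n \geq 0\}$ in $\Z_p$.
The \emph{density} of $a$ in $\Z_p$ is
\[
	\lim_{\alpha \to \infty} p^{-\alpha} \, \lvert \{a(n) \bmod p^\alpha : n \geq 0\} \rvert,
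\]
which is the Haar measure of $X_p(a)$.
\end{definition*}

The density is positive if $X_p(a)$ contains a \emph{ball} $c + p^\beta \Z_p$, that is, if every lift of some class modulo~$p^\beta$ is attained modulo every higher power of $p$.
Diagonals include all algebraic sequences~\cite[Theorem~6.2]{DL} and all multiple binomial sums~\cite{BLS}.

\begin{theorem}\label{almost all primes}
Let $a$ be a diagonal over $\Q$ that is not eventually periodic.
For all but finitely many primes $p$, the set $X_p(a)$ contains a ball.
In particular, $a$ has positive density in $\Z_p$.
\end{theorem}

We deduce Theorem~\ref{almost all primes} from a result that holds at every prime, with no smoothness or ordinarity assumption on $Q$.
Call a sequence $b$ of $p$-adic numbers \emph{sparse} if, for each fixed $\alpha$, the number of $n < N$ with $b(n) \notin p^\alpha \Z_p$ is at most $(\log N)^{O(1)}$.
A sequence in $\Z/p^\alpha\Z$ is sparse if the number of its nonzero terms satisfies the same bound.

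\begin{theorem}\label{every prime}
Let $p$ be a prime, and let $a$ be a diagonal over $\Z_p$.
If $X_p(a)$ contains no ball, then there is an integer $m \geq 1$ such that $(a(n + m) - a(n))_{n \geq 0}$ is sparse.
\end{theorem}

Thus information modulo one power of $p$ can force positive density.
In this way we show that the Motzkin numbers have positive density in $\Z_p$ for every $p$, and the Ap\'ery numbers for every $p \geq 5$.
For algebraic series of small degree we obtain an exact criterion.

\begin{theorem}\label{algebraic}
Let $\sum_{n \geq 0} a(n) x^n \in \Z_p[[x]]$ be algebraic over $\Q_p(x)$ of degree less than $p$.
If $a$ is the sum of a periodic sequence and a sequence tending to $0$, then $X_p(a)$ is countable.
Otherwise $X_p(a)$ contains a ball.
\end{theorem}

The condition on the degree cannot be relaxed.
The generating series of the Fuss--Catalan numbers $C_p(n) = \frac{1}{(p - 1) n + 1} \binom{p n}{n}$ satisfies $F = 1 + x F^p$, and $C_2(n)$ is the $n$th Catalan number.

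\begin{theorem}\label{Catalan}
For every prime $p$, the set $X_p(C_p)$ is countable.
The proportion of classes modulo~$p^\alpha$ attained by $C_p$ is at most $5 p^{-j}$, where
\[
	j = \left\lfloor \frac{\alpha}{1 + (p - 1) \log_p(\alpha + 2)} \right\rfloor.
\]
In particular, the Catalan numbers have density $0$ in $\Z_2$.
\end{theorem}

More generally, in Section~\ref{section: sparse} we show that $X_p(a)$ is countable or contains a ball whenever $a$ is the sum of a periodic sequence and a sparse sequence, and whenever each $p^\alpha$ divides almost all terms.
We do not settle this dichotomy in the one remaining case, in which some difference $a(n + m) - a(n)$ is sparse but $a$ is not such a sum.
The partial sums of the Catalan numbers belong to this case for $p = 2$.

The proof of Theorem~\ref{every prime} has three steps.
In Section~\ref{section: limits} we work with the limit of the automata modulo~$p^\alpha$, an object introduced in~\cite{RY profinite}, and we read a word $w$ repeatedly.
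Skolem's interpolation argument produces a ball unless $w$ eventually acts with finite order.
So we are led to states that are fixed exactly by a word.

The second step, in Section~\ref{section: K-theory}, is the main one.
A fixed state is a $p$-adic combination of Milnor symbols on a Kummer cover of a torus, and the Weil conjectures then imply that it has a nonzero multidimensional residue.
The passage from a periodic word to a Kummer cover goes back to Dwork, and the residues are those of Parshin and Kato.
The part of a module of rational functions on which a Cartier operator is invertible also plays a central role in the work of Beukers and Vlasenko~\cite{BV}.

The third step occupies Sections~\ref{section: residues} and \ref{section: no ball}.
We show that the residues vary analytically with the digits that have been read.
Either this variation produces a ball, or the sequence is periodic up to sparse differences.
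Theorems~\ref{Catalan}, \ref{algebraic}, and \ref{almost all primes} are then proved in Sections~\ref{section: sparse}, \ref{section: algebraic}, and \ref{section: large primes}.

\section{Limits of Cartier operators}\label{section: limits}

In this section, we set up the module of states and draw a first consequence from the absence of a ball.
Until the end of Section~\ref{section: no ball}, we fix a prime $p$ and a rational function $f = P/Q$ over $\Z_p$ with $Q(0)$ a unit, and $a$ is its diagonal.

\begin{notation*}
Let $t = x_1 \cdots x_d$, and let $B$ be the $p$-adic completion of $\Z_p[x_1^{\pm 1}, \dots, x_d^{\pm 1}, Q^{-1}]$.
An element $g \in B$ is determined by its expansion $\sum_{j \in \Z^d} g_j x^j$ at the origin.
Let $\D g$ be the sequence whose $n$th term, for $n \geq 0$, is the coefficient of $t^n$.
Let $\psi g = \sum_j g_{p j} x^j$.
Let $\theta = x_1 \frac{\partial}{\partial x_1}$, which is $t \frac{\partial}{\partial t}$ in the coordinates $t, x_2, \dots, x_d$.

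A word $w = r_0 r_1 \cdots r_{e - 1}$ on $\{0, \dots, p - 1\}$ has \emph{value} $r = \sum_i r_i p^i$, and its \emph{Cartier operator} is $\Lambda_w g = \psi^e(t^{-r} g)$.
For nonempty $w$, let $s_w = r/(1 - p^e)$.
This rational number lies in $[-1, 0]$, and its $p$-adic digits are $w w w \cdots$.
\end{notation*}

If $T$ is a Laurent polynomial and $p^{\alpha - 1}$ divides $k$, then
\begin{equation}\label{transition}
	\psi(t^{-r} T/Q^k) \equiv \psi(t^{-r} T Q^{(p - 1) k})/Q^k \mod p^\alpha,
\end{equation}
because $Q(x)^{p k} \equiv Q(x^p)^k \bmod p^\alpha$.
Therefore $\psi$ maps $B$ to itself.
We have
\begin{equation}\label{commutation}
	t^{-1} \theta = (\theta + 1) t^{-1}, \qquad \psi \theta = p \theta \psi, \qquad t^{-1} \psi = \psi t^{-p}.
\end{equation}
If $\D g = b$, then $\D$ sends $t^{-1} g$, $\theta g$, and $\psi g$ to the sequences $b(n + 1)$, $n b(n)$, and $b(p n)$.
Accordingly we also write $\Lambda_w b$ for the sequence $b(p^e n + r)_{n \geq 0}$.
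The sequences $\Lambda_w b$ form the \emph{kernel} of $b$, and their reductions are the states of the minimal automaton for $b \bmod p^\alpha$.

\begin{lemma}\label{projection}
Let $w$ be a nonempty word.
The limit $E_w g = \lim_{k \to \infty} \Lambda_w^{k!} g$ exists for all $g \in B$, and $E_w$ is a linear projection onto a free $\Z_p$-module of finite rank.
The operator $\Lambda_w$ is invertible on $E_w B$, and its powers tend to $0$ pointwise on $\ker E_w$.
Moreover, $E_w \theta = s_w E_w$.
\end{lemma}

\begin{proof}
For a digit $r$, the numerator map in \eqref{transition} shifts exponents by a bounded amount and then divides them by $p$.
So the set of all $\Lambda_u g \bmod p^\alpha$, as $u$ runs over all words, is finite.
This gives the existence of $E_w$ and the statements about $\Lambda_w$.

The quotient $E_w B/p E_w B$ is the set of periodic points of $\Lambda_w$ on $B/pB$.
Modulo~$p$, each digit reduces a denominator $Q^k$ to $Q^{\lceil k/p \rceil}$, so a periodic point has the form $T/Q$.
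By \eqref{transition}, the exponents of $x_i$ in $T$ then lie in $[-1, \deg_{x_i} Q]$.
Thus $E_w B$ is complete and torsion-free with finite reduction, so it is free of finite rank.

Finally, \eqref{commutation} gives $\Lambda_w (\theta - s_w) = p^e (\theta - s_w) \Lambda_w$, and iterating gives $E_w (\theta - s_w) = 0$.
\end{proof}

\begin{notation*}
Let $\mathcal S$ be the closure in $B$ of $\{\psi^e(t^{-r} f) : e, r \geq 0\}$.
Let $\M$ be the closed $\Z_p$-span of $\{\theta^i g : i \geq 0,\ g \in \mathcal S\}$.
\end{notation*}

By \eqref{commutation}, both sets are stable under $t^{-1}$, $\psi$, and every $E_w$, and $\M$ is stable under $\theta$.
If $g \in \mathcal S$, then every term of $\D g$ belongs to $X_p(a)$.

We will twice use the fact that the image of a nonconstant power series that converges on $\Z_p$ contains a ball.
Indeed, its derivative is nonzero at some point, and the inverse function theorem applies there.

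\begin{lemma}\label{finite order}
Suppose that $X_p(a)$ contains no ball.
For each nonempty word $w$ there is an $M \geq 1$ such that $\D \Lambda_w^M E_w g = \D E_w g$ for all $g \in \M$.
\end{lemma}

\begin{proof}
Choose $M$ so that $\Lambda_w^M \equiv 1 \bmod p^2$ on $E_w B$.
On this module, $\Lambda_w^{M k} = \exp(k \log \Lambda_w^M)$ is a power series in $k$ that converges on $\Z_p$.
For $g \in \mathcal S$ and $n \geq 0$, the power series $k \mapsto (\D \Lambda_w^{M k} E_w g)(n)$ maps $\N$, and hence $\Z_p$, into $X_p(a)$.
Therefore it is constant.
This proves the statement for $g \in \mathcal S$, and it extends to $\M$ since $E_w \theta = s_w E_w$.
\end{proof}

By the structure theory of regular languages of polynomial growth~\cite{SYZS}, the following are equivalent for a $p$-automatic sequence $b$ in $\Z/p^\alpha\Z$.
\begin{itemize}
\item[(S1)] The sequence $b$ is sparse.
\item[(S2)] No nonzero element of the kernel of $b$ is fixed by two distinct words of the same length.
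\item[(S3)] The words whose value $r$ satisfies $b(r) \neq 0$ form a finite union of sets $u_0 w_1^* u_1 \cdots w_k^* u_k$.
\end{itemize}

\begin{lemma}\label{sparse criterion}
Let $g \in B$, and let $\Sigma \subset \Q$ be finite.
Suppose that $\D E_w \Lambda_u g = 0$ for all words $u$ and all nonempty words $w$ with $s_w \notin \Sigma$.
Then $\D g$ is sparse.
\end{lemma}

\begin{proof}
We check (S2) modulo~$p^\alpha$.
Suppose that $c = (\D \Lambda_u g \bmod p^\alpha)$ is fixed by distinct words $w_1, w_2$ of the same length.
Then it is fixed by $w = w_1^k w_2$ for every $k$.
The numbers $s_w$ converge $p$-adically to $s_{w_1}$ and differ from it, so one of them lies outside $\Sigma$.
For that word, $c = (\D E_w \Lambda_u g \bmod p^\alpha) = 0$.
\end{proof}

\begin{example}
Let $d = 1$ and $f = 1/(1 - (1 + p) x)$.
Then $E_w f = (1 + p)^{s_w}/(1 - x)$ is fixed by $\Lambda_w$, so the argument in Lemma~\ref{finite order} does not produce a ball.
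Nevertheless $X_p(a)$ contains one, because the residue of $E_w f$ at $x = 1$ is a nonconstant locally analytic function of $s_w$.
The next two sections extend this observation to all diagonals.
\end{example}

\section{Fixed states and Milnor K-theory}\label{section: K-theory}

The goal of this section is Theorem~\ref{detection}, which says that a nonzero element fixed by $\psi$ has a nonzero residue.

Let $K$ be a finitely generated field of transcendence degree $d$ over $\F_p$.
Its Milnor group $\MK_d(K)$ is generated by symbols $\{g_1, \dots, g_d\}$ with $g_i \in K^\times$, which are multiplicative in each entry and vanish when two entries sum to $1$.
Let $\widehat\MK_d(K) = \varprojlim \MK_d(K)/p^\alpha$.
We use three known results.
\begin{itemize}
\item[(K1)]
The map $\{g_1, \dots, g_d\} \mapsto \dlog g_1 \wedge \dots \wedge \dlog g_d$ identifies $\MK_d(K)/p^\alpha$ with the logarithmic de Rham--Witt group $W_\alpha \Omega^d_{K, \log}$.
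For $\alpha = 1$, this is the group of $d$-forms fixed by the Cartier operator (Bloch, Kato, and Gabber~\cite[Section~2]{BK}).
\item[(K2)]
The group $\MK_d(K)$ has no $p$-torsion (Izhboldin~\cite{Izhboldin}), so $\widehat\MK_d(K)$ is torsion-free.
\item[(K3)]
Let $d \geq 1$, and let $K$ be the function field of a smooth projective variety $Y$ over a finite field.
The elements of $\widehat\MK_d(K)$ whose tame symbol vanishes along every prime divisor of $Y$ form a finite group.
Indeed, by (K1) and the Gersten resolution of Gros and Suwa~\cite{GS}, this group is $\varprojlim H^0(Y, W_\alpha \Omega^d_{Y, \log}) = H^d(Y, \Z_p(d))$.
As a consequence of the Weil conjectures, $H^i(Y, \Z_p(r))$ is finite for $i \neq 2 r, 2 r + 1$ (Colliot-Th\'el\`ene, Sansuc, and Soul\'e~\cite[Section~2]{CTSS}).
\end{itemize}

\begin{definition*}
A \emph{flag} of $K$ is a sequence of $d$ discrete valuations, the first on $K$ and each of the others on the residue field of its predecessor, such that the transcendence degree drops by exactly $1$ at each step.
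\end{definition*}

The residue fields in a flag are finitely generated.
We identify a flag with the composite valuation $v \colon K^\times \to \Z^d$.
The composite of its tame symbols is a map $\partial_v \colon \widehat\MK_d(K) \to \Z_p$, given up to sign by $\{g_1, \dots, g_d\} \mapsto \det(v(g_1), \dots, v(g_d))$.

\begin{lemma}\label{symbols}
If $\xi \in \widehat\MK_d(K)$ is nonzero, then $\partial_v \xi \neq 0$ for some flag $v$.
\end{lemma}

\begin{proof}
The case $d = 0$ is trivial.
By induction, it suffices to find one discrete valuation of $K$, with residue field of transcendence degree $d - 1$, at which the tame symbol of $\xi$ is nonzero.
Suppose there is none.
By de Jong's theorem~\cite{de Jong}, some finite extension $K'$ of $K$ is the function field of a smooth projective variety $Y$.
Every prime divisor of $Y$ restricts to a valuation of the stated type on $K$, so the image of $\xi$ in $\widehat\MK_d(K')$ has zero tame symbol along it.
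By (K3), this image is torsion.
Taking the norm to $K$ shows that $\xi$ is torsion, which contradicts (K2).
\end{proof}

We apply Lemma~\ref{symbols} to the following fields.

\begin{notation*}
A \emph{Kummer field} is a field $K = \F(z_1, \dots, z_d)$, where $\F$ is a finite extension of $\F_p$, $z_1^N = t$ for some $N$ prime to $p$, and $z_i = x_i$ for $i \geq 2$.
Let $W(\F)$ be the ring of Witt vectors, with Frobenius $\sigma$.
Let $A_K$ be the $p$-adic completion of $W(\F)[z_1, \dots, z_d]_{(p)}$.
It is a discrete valuation ring with residue field $K$, and it contains $B$ and the powers $t^s = z_1^{N s}$ for $s \in \frac{1}{N} \Z$.
Let $\theta_i = z_i \frac{\partial}{\partial z_i}$, so that $\theta = \theta_1/N$, and let $\omega = \dlog z_1 \wedge \dots \wedge \dlog z_d$.
For units $g_i \in A_K$, define $J(g_1, \dots, g_d) \in A_K$ by
\[
	J(g_1, \dots, g_d) \, \omega = \dlog g_1 \wedge \dots \wedge \dlog g_d.
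\]
Let $\varphi$ be the endomorphism of $A_K$ that extends $\sigma$ and sends $z_i$ to $z_i^p$.
Each $g \in A_K$ is uniquely a sum $\sum z^j \varphi(g_j)$ over $j \in \{0, \dots, p - 1\}^d$, and $\psi g = g_0$ extends the operator $\psi$ from $B$ to $A_K$.
\end{notation*}

Modulo~$p$, the map $g \omega \mapsto (\psi g) \omega$ is the Cartier operator on $d$-forms.
The form $g \omega$ is exact if and only if $g \in \sum_i \theta_i A_K$.

We now attach a residue to a flag $v$ of a Kummer field $K$.
Choose $d$ elements of $K$ whose values are linearly independent.
By~\cite{de Jong}, there is a smooth projective variety, with function field finite over $K$, on which the zeros and poles of these elements, of $z_1, \dots, z_d$, and of $Q \bmod p$ lie in a strict normal crossings divisor.
Extend $v$ to this field, and let $\mathcal O$ be the local ring at its center.
Each of the listed elements is a unit of $\mathcal O$ times a Laurent monomial in local equations of the components through the center.
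By independence there are $d$ such components, and their equations $\pi_1, \dots, \pi_d$ have independent values.
The completion of $\mathcal O$ is $\F'[[\pi_1, \dots, \pi_d]]$ for a finite field $\F'$.

Order $\Z^d$ by comparing the values $v(\pi^j)$.
Then $\N^d$ is well ordered, by Dickson's lemma.
If $\pi^j$ is the least monomial in the expansion of $g \in \mathcal O$, then $g$ differs from a unit multiple of $\pi^j$ by an element of the ideal generated by the larger monomials, as one checks in the completion.
Hence $v(g) = v(\pi^j)$.

Let $\mathcal H$ be the ring of series $\sum_{j \in \Z^d} c_j \pi^j$ over $W(\F')$ whose support modulo each $p^\alpha$ is well ordered.
It is $p$-adically complete, and $\mathcal H/p\mathcal H$ is a field of Hahn series containing $K$.
Lift each $z_i$ to a monomial times a unit of $W(\F')[[\pi]]$ whose constant term is a root of unity of order prime to $p$.
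This determines a $W(\F)$-algebra homomorphism $\iota \colon A_K \to \mathcal H$.
We fix these choices once for each flag.

\begin{definition*}
The \emph{residue} of a form $h \dlog \pi_1 \wedge \dots \wedge \dlog \pi_d$ is the constant term of $h$.
For $g \in A_K$, let $\Res_v(g) \in W(\F')$ be the residue of $\iota^*(g \omega)$.
\end{definition*}

\begin{lemma}\label{residue properties}
The map $\Res_v$ is $W(\F)$-linear and has the following properties.
\begin{enumerate}
\item\label{exact}
It vanishes on $\theta_i A_K$ for each $i$.
\item\label{Frobenius}
$\Res_v(\psi g) = \sigma^{-1} \Res_v(g)$.
\item\label{determinant}
There is a constant $c_v \in \Q^\times$ such that $\Res_v J(g_1, \dots, g_d) = c_v \, \partial_v \{\bar g_1, \dots, \bar g_d\}$, where the bar denotes reduction modulo~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{exact} holds because exact forms have residue $0$.

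For Part~\eqref{Frobenius}, let $\Phi$ be the endomorphism of $\mathcal H$ that acts by $\sigma$ on coefficients and sends $\pi^j$ to $\pi^{p j}$.
The maps $\iota_0 = \iota \varphi$ and $\iota_1 = \Phi \iota$ agree on $W(\F)$ and agree modulo~$p$.
So $z_i \mapsto (1 - \tau) \iota_0(z_i) + \tau \iota_1(z_i)$ defines a homomorphism $\iota_\tau$ from $A_K$ to the $p$-adic completion of $\mathcal H[\tau]$.
Write $\iota_\tau^*(g \omega) = \eta + d\tau \wedge \eta'$, where $\eta$ and $\eta'$ do not involve $d\tau$.
This form is closed, so $\partial \eta/\partial \tau$ is the differential of $\eta'$ with respect to $\pi$.
Hence the residue of $\eta$ does not depend on $\tau$.
Comparing $\tau = 0$ with $\tau = 1$ gives
\[
	p^d \Res_v(\varphi g) = p^d \sigma \Res_v(g).
\]
Next, $\theta_i(z^j \varphi(h)) = z^j \varphi((j_i + p \theta_i) h)$, and $j_i + p \theta_i$ is invertible on $A_K$ when $p \nmid j_i$.
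Therefore $g - \varphi \psi g \in \sum_i \theta_i A_K$, and $\Res_v(g) = \Res_v(\varphi \psi g) = \sigma \Res_v(\psi g)$.

For Part~\eqref{determinant}, write $\iota(g_i) = c_i \pi^{j_i} (1 + h_i) (1 + p h_i')$, where $c_i$ is a constant, $j_i \in \Z^d$, and $h_i$ has only positive exponents.
The form $\dlog(1 + p h_i')$ is exact, and the coefficients of $\dlog(1 + h_i)$ have only positive exponents.
So the residue is $\det(j_1, \dots, j_d)$.
Since $v(\bar g_i) = v(\pi^{j_i})$, this is a fixed nonzero rational multiple of $\det(v(\bar g_1), \dots, v(\bar g_d))$.
\end{proof}

\begin{theorem}\label{detection}
Let $K$ be a Kummer field, and let $g \in A_K$ be nonzero with $\psi g = g$.
Then $\Res_v(g) \neq 0$ for some flag $v$ of $K$.
\end{theorem}

\begin{proof}
Let $\mathcal N = \{h \in A_K : \psi^k h \to 0\}$.
The quotient $A_K/\mathcal N$ is torsion-free, and $\mathcal N$ contains $\theta_i A_K$ because $\psi \theta_i = p \theta_i \psi$.
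If $g_1 \equiv 1 \bmod p$, then $\log g_1 \in A_K$, so $J(g_1, \dots, g_d) \omega$ is exact.
It follows that the class of $J = J(g_1, \dots, g_d)$ modulo $\mathcal N$ depends only on $\bar g_1, \dots, \bar g_d$.
In particular, $\varphi g_i \equiv g_i^p \bmod p$ gives
\[
	p^d \varphi J = J(\varphi g_1, \dots, \varphi g_d) \equiv J(g_1^p, \dots, g_d^p) = p^d J \mod \mathcal N.
\]
Dividing by $p^d$ and applying $\psi$, we find $J - \psi J \in \mathcal N$, so $\psi^k J$ converges.
Since $J$ takes products to sums in each entry and vanishes when two entries sum to $1$, the formula
\[
	\lambda \{\bar g_1, \dots, \bar g_d\} = \lim_{k \to \infty} \psi^k J(g_1, \dots, g_d)
\]
defines a homomorphism from $\MK_d(K)$, and hence from $\widehat\MK_d(K)$, to the fixed points of $\psi$.
The Cartier operator fixes logarithmic forms, so this limit is congruent to $J$ modulo~$p$.
By Lemma~\ref{residue properties}, $\Res_v \lambda(\xi) = c_v \partial_v \xi$ for all $\xi$.

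By (K1), there is a $\xi_0 \in \MK_d(K)$ with $g \equiv \lambda(\xi_0) \bmod p$.
The element $(g - \lambda(\xi_0))/p$ is again fixed by $\psi$.
Repeating the argument, we obtain $g = \lambda(\xi)$ for some $\xi = \sum_j p^j \xi_j \in \widehat\MK_d(K)$.
Since $g \neq 0$, we have $\xi \neq 0$, and Lemma~\ref{symbols} provides the flag.
\end{proof}

\section{Residues of states}\label{section: residues}

In this section, we replace the infinitely many flags in Theorem~\ref{detection} by finitely many that serve for almost all words at once.
The result is Proposition~\ref{residue map}.
We will use two consequences of Lemma~\ref{residue properties}, namely
\begin{equation}\label{twisted residues}
	\Res_v(t^{-s} \theta g) = s \Res_v(t^{-s} g), \qquad
	\Res_v(t^{-s} \psi g) = \sigma^{-1} \Res_v(t^{-p s} g).
\end{equation}
Here and below, $v$ is a flag of a Kummer field with $z_1^N = t$, and $s \in \frac{1}{N} \Z$.
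We first dispose of the flags with $v(t) \neq 0$.

\begin{lemma}\label{boundary flags}
There is an integer $N_0$ prime to $p$, depending only on $f$, such that $\Res_v(t^{-s} g) = 0$ whenever $g \in \M$, $v(t) \neq 0$, and $N_0 s \notin \Z$.
\end{lemma}

\begin{proof}
The quotient of $\Q_p(t)[x_2^{\pm 1}, \dots, x_d^{\pm 1}, Q^{-1}]$ by the images of $\theta_2, \dots, \theta_d$ is a de Rham cohomology group, so it has finite dimension over $\Q_p(t)$~\cite{Monsky}.
A linear relation among the classes of $f, \theta f, \theta^2 f, \dots$ gives, after we clear denominators, a nonzero operator $L \in \Z_p[t, \theta]$ such that $L f \in \sum_{i \geq 2} \theta_i A_K$ for every Kummer field $K$.
By Lemma~\ref{residue properties} and \eqref{twisted residues}, the formal series
\[
	Y_{v, s}(T) = \sum_{s' \in s + \Z} \Res_v(t^{-s'} f) \, T^{s'}
\]
is annihilated by $L(T, T \frac{d}{dT})$.

Suppose $v(t) > 0$.
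Then $\iota(z_1)$ has well-ordered support consisting of positive exponents.
By Neumann's lemma on Hahn series, the constant term of $\iota(z_1)^n h$ tends to $0$ as $n \to \infty$, for each $h \in \mathcal H$.
Hence $Y_{v, s}$ belongs to the $p$-adic completion of $W(\overline{\F}_p)((T^{1/N}))$.
Any finite number of these series, for varying $v$ and $s$, lie in one such ring, and its fraction field is a differential field with constants $W(\overline{\F}_p)[1/p]$.
Nonzero series supported on distinct classes modulo~$\Z$ are linearly independent over the constants.
So the number of classes $s + \Z$ for which some $Y_{v, s}$ is nonzero is at most the order of $L$.
The same holds for the flags with $v(t) < 0$, with $T^{-1}$ in place of $T$.

Let $N_0$ be the least common denominator of these finitely many classes.
The statement then holds for $g = f$.
The condition $N_0 s \notin \Z$ is preserved by $s \mapsto s + 1$ and $s \mapsto p s$, so by \eqref{twisted residues} and continuity it holds for all $g \in \M$.
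\end{proof}

\begin{lemma}\label{interior flags}
Suppose $v(t) = 0$.
There is a root of unity $\zeta$ of order prime to $p$ such that, for each $g \in B$, the function $s \mapsto \zeta^{N s} \Res_v(t^{-s} g)$ extends continuously from $\frac{1}{N} \Z$ to $\Z_p$.
For $g = f$, the extension is locally analytic.
\end{lemma}

\begin{proof}
We have $\iota(z_1) = \zeta (1 + h)$, where $h \in W(\F')[[\pi]]$ has no constant term.
By the choice of $\pi$, the element $\iota(Q)$ is the product of a monomial, a unit of $W(\F')[[\pi]]$, and $1 - p H$, where $H$ is a power series divided by a monomial.
Expanding $(1 - p H)^{-1}$ shows that, modulo~$p^\alpha$, the coefficient of the form $\iota^*(g \omega)$ is a power series divided by a monomial.
For $g = f$, the total degree of that monomial is at most $c \alpha$, with $c$ independent of $\alpha$.

Let $\mu_k$ be the residue of $h^k \iota^*(g \omega)$.
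Every monomial of $h^k$ has total degree at least $k$.
Therefore $\mu_k \to 0$ and
\[
	\zeta^{N s} \Res_v(t^{-s} g) = \sum_{k \geq 0} \binom{-N s}{k} \mu_k,
\]
which is continuous in $s$.
For $g = f$, we have $\mu_k \equiv 0 \bmod p^\alpha$ whenever $k > c \alpha$.
A Mahler series whose coefficients decay geometrically is locally analytic~\cite{Amice}.
\end{proof}

Call a nonempty word $w$ \emph{generic} if $N_0 s_w \notin \Z$.
Since $s_w \in [-1, 0]$, this excludes only finitely many values of $s_w$.

\begin{proposition}\label{residue map}
There exist a finite-dimensional $\Q_p$-vector space $V$, a linear automorphism $\sigma$ of $V$ of finite order, and a continuous linear map $R$ from $B$ to the bounded sequences in $V$, with the following properties.
\begin{enumerate}
\item\label{equivariance}
If $R g = \rho$, then $R$ sends $t^{-1} g$, $\theta g$, and $\psi g$ to the sequences $\rho(n + 1)$, $n \rho(n)$, and $\sigma^{-1} \rho(p n)$.
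\item\label{analytic}
There are integers $e_0 \geq 0$ and $m_0 \geq 1$, with $p \nmid m_0$, such that for each $r \geq 0$ we can write
\[
	(R f)(p^{e_0} n + r) = \sum_{i \geq 0} n^i c_i(n),
\]
where the sequences $c_i$ have period $m_0$ and tend to $0$ as $i \to \infty$.
\item\label{injective}
If $w$ is generic and $g \in \M$ satisfies $\Lambda_w g = g$ and $R g = 0$, then $g = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider all flags $v$ with $v(t) = 0$, of all Kummer fields.
Since $\sigma$ has finite order on $W(\F')$, Lemma~\ref{residue properties} gives $\Res_v(g) = \Res_v(E_0 g)$ for $g \in B$, where $E_0 = \lim \psi^{k!}$.
The module $E_0 B$ has finite rank.
So there are finitely many of these flags, $v_1, \dots, v_l$, such that an element of $B$ killed by each $\Res_{v_i}$ is killed by every $\Res_v$ with $v(t) = 0$.
Define
\[
	(R g)(n) = \left(\Res_{v_1}(t^{-n} g), \dots, \Res_{v_l}(t^{-n} g)\right),
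\]
with values in the product $V$ of the corresponding fields $W(\F')[1/p]$.
Part~\eqref{equivariance} follows from \eqref{twisted residues}, and Part~\eqref{analytic} follows from Lemma~\ref{interior flags}.

For Part~\eqref{injective}, let $w$ have length $e$ and value $r$, and let $q = p^e$.
Let $K$ be the Kummer field with $\F = \F_q$ and $N = q - 1$.
Set $h = t^{-s_w} g = z_1^r g$.
Then
\[
	\psi^e h = \psi^e(z_1^{q r} t^{-r} g) = z_1^r \Lambda_w g = h.
\]
We claim that $\Res_v(h) = 0$ for every flag $v$ of $K$.
If $v(t) \neq 0$, this is Lemma~\ref{boundary flags}.
If $v(t) = 0$, then $R g = 0$ gives $\Res_v(t^{-n} g) = 0$ for all $n \in \N$, and the claim follows from the continuity in Lemma~\ref{interior flags}.

For $c \in W(\F_q)$, the element
\[
	\sum_{i = 0}^{e - 1} \psi^i(c h) = \sum_{i = 0}^{e - 1} \sigma^{-i}(c) \, \psi^i h
\]
is fixed by $\psi$, and all its residues vanish.
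By Theorem~\ref{detection}, it is $0$.
The automorphisms $\sigma^{-i}$ of $W(\F_q)$ are linearly independent, so $h = 0$.
\end{proof}

\section{Diagonals whose closure contains no ball}\label{section: no ball}

We now combine Lemma~\ref{finite order} with Proposition~\ref{residue map}.
Note that the bounded sparse sequences form a $\Q_p$-vector space that is closed under uniform limits and under multiplication by $n$.
We extend $\D$ and $R$ linearly to $B[1/p]$.

\begin{proof}[Proof of Theorem~\ref{every prime}]
Assume that $X_p(a)$ contains no ball.
A \emph{test} is a linear form
\[
	\chi(g) = (\D E_w \Lambda_u g)(n),
\]
where $w$ is a generic word, $u$ is a word, and $n \geq 0$.
Tests map $\mathcal S$ into $X_p(a)$.
By Lemma~\ref{sparse criterion}, if every test vanishes at $g$, then $\D g$ is sparse.

First we show that every test vanishes on $\M_0 = \M \cap \ker R$.
This module is closed and is stable under every $\Lambda_u$, so $E_w \M_0 \subseteq \M_0$.
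Let $w$ be generic, and let $M$ be as in Lemma~\ref{finite order}.
Part~\eqref{injective} of Proposition~\ref{residue map}, applied to the generic word $w^M$, shows that $\Lambda_w^M - 1$ is injective on $E_w \M_0$.
Since $E_w \M_0$ has finite rank, the image of $\Lambda_w^M - 1$ has finite index in it.
By Lemma~\ref{finite order}, $\D$ vanishes on this image, and hence on $E_w \M_0$, as required.

Now fix $r$ with $0 \leq r < p^{e_0}$, and let $f_r = \psi^{e_0}(t^{-r} f)$.
By Proposition~\ref{residue map}, we can write $(R f_r)(n) = \sum_i n^i c_i(n)$, where the $c_i$ have period $m_0$ and tend to $0$.
For $j \in m_0 \N$, let $g_j = E_0(t^{-j} f_r) \in \mathcal S$.
Since $p^{k!} \equiv 1 \bmod m_0$ for large $k$, we have
\[
	(R g_j)(n) = \lim_{k \to \infty} \sigma^{-k!} (R f_r)(p^{k!} n + j) = \sum_{i \geq 0} j^i c_i(n).
\]
All these sequences lie in the finite-dimensional space of sequences in $V$ with period $m_0$.
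A linear form that vanishes at every $R g_j$ vanishes at every $c_i$, because $m_0 \N$ is dense in $\Z_p$.
So each $c_i$ lies in the span of the $R g_j$.
Choosing a linear section of $R$ over this span, we obtain elements $h_i \in \M[1/p]$ with $R h_i = c_i$ and $h_i \to 0$.
The elements
\begin{equation}\label{three elements}
	g_j - \sum_{i \geq 0} j^i h_i, \qquad
	f_r - \sum_{i \geq 0} \theta^i h_i, \qquad
	t^{-m_0} h_0 - h_0
\end{equation}
belong to $\M_0[1/p]$, so every test vanishes at them.

Let $\chi$ be a test.
The first element in \eqref{three elements} gives
\[
	\sum_{i \geq 0} j^i \chi(h_i) = \chi(g_j) \in X_p(a)
\]
for all $j \in m_0 \N$.
This power series in $j$ therefore maps $\Z_p$ into $X_p(a)$, so it is constant.
Thus every test vanishes at $h_i$ for $i \geq 1$, and $\D h_i$ is sparse for $i \geq 1$.
The second element in \eqref{three elements} now shows that $\D f_r - \D h_0$ is sparse.
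The third shows that $(\D h_0)(n + m_0) - (\D h_0)(n)$ is sparse.
Hence
\[
	a(p^{e_0} (n + m_0) + r) - a(p^{e_0} n + r)
\]
is sparse for each $r$, and the theorem follows with $m = p^{e_0} m_0$.
\end{proof}

\section{Sparse sequences and the Catalan numbers}\label{section: sparse}

In this section, we show that for sparse diagonals the only alternative to a ball is a countable closure, and we prove Theorem~\ref{Catalan}.

\begin{proposition}\label{sparse dichotomy}
Let $a$ be a diagonal over $\Z_p$ such that $a - c$ is sparse for some periodic sequence $c$.
Then $X_p(a)$ is countable or contains a ball.
\end{proposition}

\begin{proof}
Assume that there is no ball.
Let $\mathcal K$ be the uniform closure of the kernel of $a$.
It is compact, since it is finite modulo each $p^\alpha$.
Let $w$ be a nonempty word.
By Lemmas~\ref{projection} and \ref{finite order}, the maps $\Lambda_w^k$ converge pointwise on $\mathcal K$ as $k \to \infty$ in a fixed class modulo~$M$.
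They do not increase distances, so the convergence is uniform.
Hence the closure of $\{\Lambda_w^k : k \geq 0\}$ is a countable compact set of maps $\mathcal K \to \mathcal K$.

It follows that the values of $a$ on the words in a set $u_0 w_1^* u_1 \cdots w_k^* u_k$ lie in a continuous image of a finite product of countable compact sets.
By (S3), for each $\alpha$ the terms $a(n)$ with $a(n) \not\equiv c(n) \bmod p^\alpha$ lie in a countable compact set $Y_\alpha$.
Every point of $X_p(a)$, other than the finitely many values of $c$, belongs to some $Y_\alpha$.
\end{proof}

\begin{corollary}
Let $a$ be a diagonal over $\Z_p$ such that, for each $\alpha$, the set of $n$ with $p^\alpha \mid a(n)$ has natural density $1$.
Then $X_p(a)$ is countable or contains a ball.
\end{corollary}

\begin{proof}
Assume that there is no ball.
Take $m$ as in Theorem~\ref{every prime}, let $p^e$ be the largest power of $p$ dividing $m$, and let $b = (a \bmod p^\alpha)$.
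If the kernel of an automatic sequence does not contain $0$, then every kernel element has a nonzero term below some fixed $p^l$, and the sequence has at least $p^k$ nonzero terms below $p^{k + l}$ for all $k$.
So the kernel of each $b(p^e n + r)_{n \geq 0}$ contains $0$.
That is, each class modulo~$p^e$ contains a class modulo a fixed $p^{e'}$ on which $b$ vanishes.
Therefore one of $b(n), b(n + m), \dots, b(n + p^{e'} m)$ is $0$, for every $n$.
Since $b(n + m) - b(n)$ is sparse, so is $b$, and Proposition~\ref{sparse dichotomy} applies.
\end{proof}

For the Fuss--Catalan numbers, we rule out a ball by counting.
The device of shortening runs of digits was used for the Catalan numbers by Liu and Yeh~\cite{LY}.

\begin{proof}[Proof of Theorem~\ref{Catalan}]
Let $N = (p - 1) n + 1$, and let $k$ be the sum of the base-$p$ digits of $N$.
Let $G(m)$ be the product of the integers in $[1, m]$ that are prime to $p$.
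From $m! = p^{\lfloor m/p \rfloor} \lfloor m/p \rfloor! \, G(m)$ we obtain
\begin{equation}\label{Fuss}
	C_p(n) = \frac{(p n)!}{n! \, N!} = p^{(k - 1)/(p - 1)} \, \frac{G(p n)}{\prod_{i \geq 0} G(\lfloor N/p^i \rfloor)}.
\end{equation}
The product of the units modulo~$p^\alpha$ is $\pm 1$, so up to sign $G(m) \bmod p^\alpha$ depends only on $m \bmod p^\alpha$.

Suppose that the digits of $N$ contain a run of more than $\alpha$ zeros, and delete one of these zeros.
This preserves $k$, so the new integer is again $1$ modulo~$p - 1$.
It preserves $N$ and $n$ modulo~$p^\alpha$, and it removes one $0$ from the list of numbers $\lfloor N/p^i \rfloor \bmod p^\alpha$.
By \eqref{Fuss}, it preserves $C_p(n) \bmod p^\alpha$ up to sign.
An integer with digit sum $k$ and no such run is a sum of $k$ powers of $p$ in which the least exponent, and each gap between consecutive exponents, is at most $\alpha + 1$.
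There are at most $(\alpha + 2)^k$ such integers.

If $p^j \nmid C_p(n)$, then $k \leq (p - 1) j$.
So the number of classes attained modulo~$p^\alpha$ is at most
\[
	p^{\alpha - j} + 2 \sum_{k = 1}^{(p - 1) j} (\alpha + 2)^k \leq p^{\alpha - j} + 4 (\alpha + 2)^{(p - 1) j} \leq 5 p^{\alpha - j},
\]
where the last inequality follows from the choice of $j$.
Since $j \to \infty$ with $\alpha$, the density is $0$.
Finally, $C_p$ is the diagonal of $(1 - (p - 1) x_2)/(1 - x_1 (1 + x_2)^p)$, and it is sparse by \eqref{Fuss}.
By Proposition~\ref{sparse dichotomy}, its closure is countable.
\end{proof}

The sequence $C_p$ is sparse and has a unit term whenever $N$ is a power of $p$.
So it is not the sum of a periodic sequence and a sequence tending to $0$, and Theorem~\ref{algebraic} fails in degree $p$.

\section{Algebraic series}\label{section: algebraic}

To apply Theorem~\ref{every prime}, we need a way to exclude sparse differences.
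The next lemma provides one.
We identify a sequence with its generating series.

\begin{lemma}\label{rational element}
Let $b$ be a nonzero sequence in $\F_p$ whose kernel spans a vector space $\mathcal V$ of dimension at most $D$.
\begin{enumerate}
\item\label{constant}
If $b$ is sparse, then its kernel contains a nonzero constant series.
\item\label{rational}
If $b(n + m) - b(n)$ is sparse for some $m \geq 1$, then $\mathcal V$ contains a nonzero rational series $G_1/G_2$ with $\deg G_1 < D$ and $\deg G_2 \leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every nonzero kernel element has at least two nonzero terms.
Since the kernel is finite, these can be found below a fixed $p^e$.
By induction on $k$, every nonzero kernel element then has at least $2^k$ nonzero terms below $p^{e k}$, so $b$ is not sparse.
Thus the kernel of a nonzero sparse sequence contains a nonzero monomial.
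Reading the digits of its exponent gives a constant, which proves Part~\eqref{constant}.

For Part~\eqref{rational}, we may assume by Part~\eqref{constant} that $\mathcal V$ has no nonzero sparse element.
If $r + m < p^e$, then $b(p^e n + r + m) - b(p^e n + r)$ is sparse and belongs to $\mathcal V$, so it is $0$.
Setting $n = 0$ shows that $b$ is periodic.
Hence some nonzero kernel element $c$ has a period $m'$ prime to $p$.
If $p^e \equiv 1 \bmod m'$, then $c(p^e n + r) = c(n + r)$, so $\mathcal V$ contains all shifts of $c$.
A linear relation among the first $D + 1$ shifts gives the required form for $c$.
\end{proof}

Sparse algebraic series over finite fields were characterized by Albayrak and Bell~\cite{AB}.
In degree less than $p$, a trace argument gives what we need directly.

\begin{proof}[Proof of Theorem~\ref{algebraic}]
The first statement is clear.
Let $F = \sum_n a(n) x^n$, and assume that $X_p(a)$ contains no ball.
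Every algebraic series in $\Z_p[[x]]$ is a diagonal over $\Z_p$~\cite[Theorem~6.2]{DL}, so $(1 - x^m) F$ is sparse for some $m$ by Theorem~\ref{every prime}.
It suffices to show that the coefficients of this series tend to $0$, since then $a(n)$ converges on each class modulo~$m$.

Suppose they do not.
Subtracting a polynomial and dividing by a power of $p$, we obtain an element of $\Z_p[[x]] \cap \Q_p(x, F)$ whose reduction $H \in \F_p[[x]]$ is sparse and is not a polynomial.
The field $K = \F_p(x, H)$ has degree $\delta < p$ over $\F_p(x)$.
It is therefore separable, and $K = \bigoplus_{r = 0}^{p - 1} x^r K^p$.
Since $g = \sum_r x^r (\Lambda_r g)^p$ and $\Tr(g^p) = (\Tr g)^p$, each $\Lambda_r$ preserves $K$ and commutes with the trace to $\F_p(x)$.

Let $G$ be the denominator of $\Tr H$.
The power series $G \cdot (\delta H - \Tr H)$ is sparse, and every element of its kernel has trace $0$.
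A nonzero constant has nonzero trace, so this series is $0$ by Lemma~\ref{rational element}.
Hence $H$ is rational.
But a sparse eventually periodic sequence is eventually $0$, a contradiction.
\end{proof}

\begin{example}
The generating series of the Catalan and Motzkin numbers are quadratic, with discriminants $1 - 4 x$ and $(1 + x) (1 - 3 x)$.
For odd $p$ these are not squares in $\F_p(x)$, so both sequences have positive density in $\Z_p$ by Theorem~\ref{algebraic}.
Thus $2$ is the only prime at which the Catalan numbers have density $0$.

The Motzkin number $M(4 n - 1)$ is even if and only if the $2$-adic valuation $\nu_2(n)$ is even~\cite{DS}.
So $M(4 (n + m) - 1) - M(4 n - 1)$ is odd whenever $\nu_2(n) = \nu_2(m) + 1$.
Hence no difference of the Motzkin sequence is sparse, and by Theorem~\ref{every prime} it has positive density in $\Z_2$ as well.
\end{example}

\begin{example}
The Ap\'ery numbers $\sum_k \binom{n}{k}^2 \binom{n + k}{k}^2$ begin $1, 5, 73$.
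They satisfy the Lucas congruences~\cite{Gessel}, so modulo~$p$ their kernel spans a line.
If some difference is sparse, then Lemma~\ref{rational element} with $D = 1$ shows that the sequence is geometric modulo~$p$, so $p$ divides $73 - 5^2 = 48$.
Therefore the Ap\'ery numbers have positive density in $\Z_p$ for every $p \geq 5$.
\end{example}

\section{Large primes}\label{section: large primes}

In this section, we prove Theorem~\ref{almost all primes}.
For a transcendental diagonal, the role of the trace in Section~\ref{section: algebraic} is played by residues in characteristic $0$.
We now regard $\D g$ as a power series in $t$.

\begin{notation*}
Let $d \geq 2$, and let $Q \in \Z[x_1, \dots, x_d]$ with $Q(0) \neq 0$.
Let $U$ be the smooth variety over $\Q(t)$ defined by $x_1 \cdots x_d = t$ and $Q \neq 0$, and let $\eta = \dlog x_2 \wedge \dots \wedge \dlog x_d$.
By resolution of singularities, $U$ has a smooth projective compactification with strict normal crossings boundary; fix one.
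A \emph{corner} is a closed point that lies on $d - 1$ boundary components.
At a corner $c$, with local equations $\pi_2, \dots, \pi_d$, a regular function $g$ on $U$ has an expansion
\[
	g \eta = \sum_{j \in \Z^{d - 1}} g_j \pi^j \dlog \pi_2 \wedge \dots \wedge \dlog \pi_d,
\]
with coefficients in a finite extension of $\Q(t)$.
Let $\res_c(g) = g_0$.
We say that $g$ is \emph{residue-free} if $\res_c(g) = 0$ for every corner $c$.
\end{notation*}

Up to a constant factor, the branches of the algebraic function $\res_c(g)$ are the integrals of $g \eta$ over small tori around the corner in the complex fibers $U_t$.
In particular, $\res_c$ is $\Q(t)$-linear and commutes with $\theta$.

\begin{lemma}\label{weights}
If $g \in \Q[x_1, \dots, x_d, Q^{-1}]$ is residue-free and $\D g$ is a rational function, then $\D g = 0$.
\end{lemma}

\begin{proof}
Let $S$ be a nonempty open subset of the $t$-line over $\Q$, not containing $0$, over which the compactification is smooth and its boundary has relative normal crossings.
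Let $\mathbb V$ be the local system whose fiber is the quotient of $H_{d - 1}(U_t, \Q)$ by the span of the corner tori.
For a prime $\ell$, the space $\mathbb V \otimes \Q_\ell$ is a representation of the arithmetic fundamental group of $S$.
By the Leray spectral sequence for the inclusion of $U_t$ in its compactification, the dual of a fiber is built from subquotients of groups $H^{d - 1 - i}(Z, \Q_\ell)(-i)$, where $Z$ is an intersection of $i < d - 1$ boundary components.
By Deligne's theorem~\cite{Deligne}, all Frobenius weights of the fiber at a rational point of $S$ are therefore greater than $-2 (d - 1)$.

For small $t$, the value of $\D g$ is $(2 \pi i)^{1 - d}$ times the integral of $g \eta$ over the torus
\[
	\gamma = \{x \in U_t : \lvert x_1 \rvert = \dots = \lvert x_d \rvert\}.
\]
This torus generates the top homology of the Milnor fiber of $x_1 \cdots x_d$ at the origin.
By the computation of nearby cycles for normal crossings~\cite[Expos\'es~I and XIV]{SGA7}, the absolute Galois group of $\Q((t))$ acts on the class of $\gamma$ as it does on $\Q_\ell(d - 1)$.

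Let $\mathbb L \subseteq \mathbb V$ be spanned by the monodromy translates of $\gamma$.
The absolute Galois group of $\Q((t))$ surjects onto that of $\Q$, so $\mathbb L \otimes \Q_\ell$ is stable under the arithmetic fundamental group.
Its coinvariants under geometric monodromy are spanned by $\gamma$, so they are either $0$ or $\Q_\ell(d - 1)$.
The latter has weight $-2 (d - 1)$, so the coinvariants are $0$.

Since $g$ is residue-free, integration of $g \eta$ is well defined on $\mathbb V$.
If $\D g$ is rational, then by analytic continuation all translates of $\gamma$ give the same integral.
So integration on $\mathbb L$ factors through the coinvariants, and $\D g = 0$.
\end{proof}

The compactification is defined over $\Z[t, 1/\Delta]$ for some nonzero $\Delta \in \Z[t]$, and we may assume that the corners are finite, \'etale, and free over this ring.
So for all large $p$ the maps $\res_c$ reduce to the analogous maps over $\F_p(t)$.
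There the residue-free elements are stable under each $\Lambda_r$.
Indeed, $\res_c$ commutes with multiplication by $t^{-r}$.
It also commutes with $\psi$, because the Cartier operator on $g \dlog t \wedge \eta$ can be computed in the coordinates $t, \pi_2, \dots, \pi_d$.

\begin{proof}[Proof of Theorem~\ref{almost all primes}]
Let $f = P/Q$ and $F = \D f$.
Suppose that $X_p(a)$ contains no ball.
We obtain a contradiction for all sufficiently large $p$.

First let $F$ be algebraic.
By Theorem~\ref{algebraic}, $a(n + m) - a(n) \to 0$ for some $m$.
If $F$ is rational, then this difference eventually satisfies a fixed linear recurrence whose first and last coefficients are $p$-adic units.
Running the recurrence backward shows that the difference is eventually $0$, contrary to hypothesis.
If $F$ is irrational, let $h$ be the $t$-degree of its minimal polynomial.
The series $F \bmod p$ is a rational root of the reduction of that polynomial, so its numerator and denominator have degree at most $h$.
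However, the series $t^i$ and $t^i F$ for $0 \leq i \leq h$ are linearly independent over $\Q$, and they remain so modulo all large $p$.

Now let $F$ be transcendental, so that $d \geq 2$.
The complex span of all branches of the functions $\res_c(f)$ is stable under algebraic conjugation, so it is the solution space of a nonzero operator $L \in \Z[t, \theta]$.
Then $g = L f$ is residue-free, and $b = \D g = L F$ is nonzero because all solutions of $L$ are algebraic.
Write $g = T/Q^k$, and choose $h$ so that $T$ and $Q^k$ have degree at most $h$ in each variable.
Let $D = (h + 1)^d$.
None of these choices depends on $p$.

By \eqref{transition} with $\alpha = 1$, every element of the span of the kernel of $b \bmod p$ has the form $\D(T'/Q^k)$, where $T'$ is a polynomial of degree at most $h$ in each variable and $T'/Q^k$ is residue-free.
In particular, this span has dimension at most $D$.
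For large $p$, the sequence $b \bmod p$ is nonzero.
It is a combination of shifts of $a$ whose coefficients are polynomials in $n$.
So if $m$ is as in Theorem~\ref{every prime}, then $b(n + p m) - b(n)$ is sparse modulo~$p$.
Lemma~\ref{rational element} provides a $T'$ with $\D(T'/Q^k) = G_1/G_2$.
Then $T'' = G_2(t) T'$ has degree at most $h + D$ in each variable, $T''/Q^k$ is residue-free, and $\D(T''/Q^k)$ is a nonzero polynomial of degree less than $D$.

Consider the $\Q$-vector space of polynomials $T''$ of degree at most $h + D$ in each variable.
The condition that $T''/Q^k$ is residue-free is given by finitely many linear forms with integer coefficients, and their reductions give the same condition modulo all large $p$.
By Lemma~\ref{weights}, for each $n < D$ the coefficient of $t^n$ in $\D(T''/Q^k)$ is a rational linear combination of these forms and of finitely many of the coefficients of $t^{n'}$ with $n' \geq D$.
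These $D$ identities remain valid modulo all large $p$, and they exclude the polynomial $T''$ just constructed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
S. Albayrak and J. P. Bell, A refinement of Christol's theorem for algebraic power series, arXiv:1909.02942.

\bibitem{Amice}
Y. Amice, Interpolation $p$-adique, \emph{Bull. Soc. Math. France} \textbf{92} (1964) 117--180.

\bibitem{BH}
D. Berend and J. E. Harmse, On some arithmetical properties of middle binomial coefficients, \emph{Acta Arith.} \textbf{84} (1998) 31--41.

\bibitem{BV}
F. Beukers and M. Vlasenko, Dwork crystals I, \emph{Int. Math. Res. Not.} (2021) 8807--8844.

\bibitem{BK}
S. Bloch and K. Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} \textbf{63} (1986) 107--152.

\bibitem{BLS}
A. Bostan, P. Lairez, and B. Salvy, Multiple binomial sums, \emph{J. Symbolic Comput.} \textbf{80} (2017) 351--386.

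\bibitem{BR}
N. Bragman and E. Rowland, Limiting density of the Fibonacci sequence modulo powers of a prime, arXiv:2202.00704.

\bibitem{Christol}
G. Christol, Fonctions et \'el\'ements alg\'ebriques, \emph{Pacific J. Math.} \textbf{125} (1986) 1--37.

\bibitem{CTSS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and C. Soul\'e, Torsion dans le groupe de Chow de codimension deux, \emph{Duke Math. J.} \textbf{50} (1983) 763--801.

\bibitem{Deligne}
P. Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} \textbf{43} (1974) 273--307.

\bibitem{DL}
J. Denef and L. Lipshitz, Algebraic power series and diagonals, \emph{J. Number Theory} \textbf{26} (1987) 46--67.

\bibitem{DS}
E. Deutsch and B. E. Sagan, Congruences for Catalan and Motzkin numbers and related sequences, \emph{J. Number Theory} \textbf{117} (2006) 191--215.

\bibitem{Gessel}
I. Gessel, Some congruences for Ap\'ery numbers, \emph{J. Number Theory} \textbf{14} (1982) 362--368.

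\bibitem{GS}
M. Gros and N. Suwa, La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique, \emph{Duke Math. J.} \textbf{57} (1988) 615--628.

\bibitem{SGA7}
A. Grothendieck, P. Deligne, and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA~7)}, Lecture Notes in Math. \textbf{288} and \textbf{340}, Springer, 1972--1973.

\bibitem{Izhboldin}
O. Izhboldin, On $p$-torsion in $K^M_*$ for fields of characteristic $p$, \emph{Adv. Soviet Math.} \textbf{4} (1991) 129--144.

\bibitem{de Jong}
A. J. de Jong, Smoothness, semi-stability and alterations, \emph{Publ. Math. IH\'ES} \textbf{83} (1996) 51--93.

\bibitem{LY}
S.-C. Liu and J. C.-C. Yeh, Catalan numbers modulo $2^k$, \emph{J. Integer Seq.} \textbf{13} (2010) Article 10.5.4.

\bibitem{Monsky}
P. Monsky, Finiteness of de Rham cohomology, \emph{Amer. J. Math.} \textbf{94} (1972) 237--245.

\bibitem{RY congruences}
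E. Rowland and R. Yassawi, Automatic congruences for diagonals of rational functions, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{27} (2015) 245--288.

\bibitem{RY profinite}
E. Rowland and R. Yassawi, Profinite automata, arXiv:1403.7659.

\bibitem{RY asymptotic}
E. Rowland and R. Yassawi, $p$-adic asymptotic properties of constant-recursive sequences, arXiv:1602.00176.

\bibitem{RY complexity}
E. Rowland and R. Yassawi, Algebraic power series and their automatic complexity modulo prime powers, arXiv:2408.00750.

\bibitem{Shvets}
A. Shvets, Linear-exponent bounds for the automatic complexity of rational diagonals modulo prime powers, arXiv:2611.01481.

\bibitem{Straub}
A. Straub, On congruence schemes for constant terms and their applications, arXiv:2205.09902.

\bibitem{SYZS}
A. Szilard, S. Yu, K. Zhang, and J. Shallit, Characterizing regular languages with polynomial densities, \emph{Mathematical Foundations of Computer Science 1992}, Lecture Notes in Comput. Sci. \textbf{629}, Springer, 1992, 494--503.

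\end{thebibliography}

\end{document}
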